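\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\im}{{\bf i}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Decay and modified scattering of small solutions of the critical NLS in $\R^2$ and $\R^3$ with a long range potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the initial value problem for the nonlinear Schr\"odinger equation in dimension $d=2,3$ with the scattering critical nonlinearities $|u|^{2/d}u$ and $(|x|^{-1}*|u|^2)u$. The external potential has size $|x|^{-\mu}$ with any $0<\mu<2$, is repulsive at infinity and has no eigenvalues. The repulsive Coulomb potential is included. We show that solutions with data small in $\Sigma_s$, $s>d/2$, decay like $t^{-d/2}$ and satisfy modified scattering in $L^2\cap L^\infty$. No symmetry and no low frequency condition are required. The main step is a bound for the linear group in fractional norms adapted to a solution of the Hamilton--Jacobi equation.
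\end{abstract}

\section{Introduction}

We consider, for $d\in\{2,3\}$,
\begin{equation}\label{eq:NLS}
\im\partial_tu=Hu+\cN(u)u+\nu_3|u|^{p-1}u\quad\text{for $t\ge1$, $x\in\R^d$},\qquad u(1)=u_0,
\end{equation}
where
\[
H:=-\tfrac12\triangle+V(x),\qquad \cN(u):=\nu_1|u|^{2/d}+\nu_2|x|^{-1}*|u|^2 .
\]
Here $p>1+\frac2d$ and the $\nu_j$ are real numbers of any sign. The model potential is $V=Z/|x|$ with $Z>0$. Along the rays $x=ty$ this potential has size $1/t$, and so has $\cN(u)$ when $u$ disperses like a free wave. So neither can be neglected as $t\to\infty$. We ask whether solutions with localized data of small size $\epsilon$ nevertheless obey
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^\infty}\le C_0\,\epsilon\,t^{-\frac d2},
\end{equation}
and what their asymptotic form is.

For $V=0$ the answer is classical. Modified wave operators were constructed by Ozawa \cite{O} and by Ginibre and Ozawa \cite{GO}. The decay \eqref{eq:decay} and modified scattering for the initial value problem are due to Hayashi and Naumkin \cite{HN}; see \cite{LS,IT} for other proofs.

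For rapidly decaying $V$, decay and scattering for short range powers were obtained by Cuccagna, Georgiev and Visciglia \cite{CGV} for $d=1$, by Georgiev and Li \cite{GL} for $d=2$, and by Li and Zhao \cite{LZ} for $d\ge3$. For the cubic equation on the line see \cite{GPR,St} and their references. The Hartree term in $\R^3$ was treated by Oh, Pasqualotto and Tang \cite{OPT} for regular potentials decaying faster than $|x|^{-2}$.

Much less is known for slowly decaying $V$. Strichartz estimates were proved by Mizutani \cite{M}. For the repulsive Coulomb operator, the $L^1\to L^\infty$ estimate at the free rate was proved for radial data in \cite{BTVZ}. Kawamoto and Mizutani \cite{KM1} solved the \emph{final state} problem for $|u|^{2/d}u$, when $V$ decays faster than $|x|^{-d/4}$ and the prescribed profile is small and vanishes near zero velocity. They list the initial value problem among the further questions. For $d=3$, $V=Z/|x|$ and the Hartree term alone, Xie \cite{X} recently proved modified scattering in $L^2$. Her results cover all data of finite energy and variance in the defocusing case, and radial data up to a sharp mass threshold in the focusing case. They give no pointwise asymptotics, and they do not cover the nonradial focusing case or the local nonlinearity.

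Here we solve the small data initial value problem under the following hypothesis.

\begin{itemize}
\item[(H)] $V\in C^\infty(\R^d\setminus\{0\})$ is real. There are $\mu\in(0,2)$ and $c_0,r_0>0$ such that
\begin{align}
|\partial^\alpha V(x)|&\le C_\alpha|x|^{-\mu-|\alpha|}&&\text{for all $x\ne0$ and all $\alpha$},\label{eq:H1}\\
-x\cdot\nabla V(x)&\ge c_0|x|^{-\mu}&&\text{for $|x|\ge r_0$}.\label{eq:H2}
\end{align}
The operator $H$, defined by its quadratic form on $H^1$, has no eigenvalues.
\end{itemize}
Positive eigenvalues are excluded automatically, see \cite[Theorem XIII.58]{RS}, so the last condition holds whenever $V\ge0$. Examples are $Z\jp x^{-\mu}$ and $Z(x/|x|)|x|^{-\mu}$ with $Z$ smooth and positive. To these one may add any nonnegative function in $C_0^\infty$.

Set $\|u\|_{\Sigma_s}:=\|u\|_{H^s}+\||x|^su\|_{L^2}$ and $\cB:=L^2\cap L^\infty$. We prove the following.

\begin{theorem}\label{thm:main}
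Assume {\rm(H)} and let $s>d/2$. There are constants $\epsilon_0,\delta,C_0>0$ and a smooth real function $\Psi(t,x)$ with the following properties. If $\|u_0\|_{\Sigma_s}\le\epsilon\le\epsilon_0$, then \eqref{eq:NLS} has a unique solution $u\in C([1,\infty),\cB)$, and \eqref{eq:decay} holds. Moreover there is a continuous function $W$, vanishing at $0$ and at infinity and with $\|W\|_{L^2}=\|u_0\|_{L^2}$, such that
\begin{equation}\label{eq:scatt}
\Big\|t^{\frac d2}e^{-\im\Psi(t,ty)}u(t,ty)-e^{-\im\cN(W)(y)\log t}\,W(y)\Big\|_{\cB_y}\le C_0\,\epsilon\,t^{-\delta}.
\end{equation}
The phase $\Psi$ does not depend on $u_0$. It solves $\partial_t\Psi+\frac12|\nabla\Psi|^2+V=0$ for $|x|\ge C_0t^{\frac2{2+\mu}}$, and $|\nabla\Psi-x/t|\le C_0t^{-\frac\mu{2+\mu}}$ everywhere.
\end{theorem}

\begin{corollary}\label{cor:dollard}
Let $\mu>1/2$. After multiplying $W$ by a function of modulus one, the left hand side of \eqref{eq:scatt} still tends to $0$ if $\Psi(t,ty)$ is replaced by $\frac t2|y|^2-\int_1^tV(\tau y)\,d\tau$. In particular, for $V=Z/|x|$ with $Z>0$,
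\[
u(t,ty)=t^{-\frac d2}\Big[e^{\im\frac t2|y|^2-\im\left(\frac Z{|y|}+\cN(W)(y)\right)\log t}\,W(y)+o_{\cB}(1)\Big].
\]
\end{corollary}

The rate in \eqref{eq:decay} is attained for every $u_0\ne0$, because then $W\neq0$. An eigenvalue of $H$ destroys decay already for $\nu_1=\nu_2=\nu_3=0$, and an attractive tail of size $|x|^{-\mu}$ produces infinitely many eigenvalues. This explains the sign in \eqref{eq:H2}. To our knowledge Theorem \ref{thm:main} is the first result on modified scattering for the initial value problem with the nonlinearity $|u|^{2/d}u$ and a long range potential. For the Hartree equation with Coulomb potential it adds to \cite{X} the sharp decay, pointwise asymptotics and the nonradial focusing case. Unlike \cite{X}, we say nothing about large data.

The nonlinearity $|u|^{2/d}u$ has fewer than two derivatives, so one has to work with norms of fractional order $s>d/2$. Kawamoto and Mizutani point out in \cite[Remark 1.4]{KM2} that the usual $H^s$ identity for the free group is lost once the phase is that of a long range potential. Proposition \ref{prop:lin} below is a substitute for it.

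We use two techniques of \cite{CGV}. The first is to conjugate a Schr\"odinger operator, rather than the Laplacian, by the phase, and to treat the commutator with the equation as a source. The second is to pass to equivalent flat norms in order to estimate the nonlinearity. The norms of \cite{CGV} cannot be used here, since they control $t^2\int V|u|^2$, which is of order $t^{2-\mu}$. We therefore split space at $|x|\sim t^{2/(2+\mu)}$, where $V$ equals the kinetic energy $|x|^2/t^2$. Outside this radius we put $V$ in the phase, as in \cite{Y80,DG,KM1}. Inside it we keep $V$ in the operator. The large part of the commutator then lives in the inner region, and the repulsion expels the wave from that region. To prove this we use minimal velocity estimates of the type of \cite{HSS}, with constants uniform over all energies.

We fix some notation. We write $\|\cdot\|$ for the norm of $L^2$ and for the operator norm on $L^2$. We denote by $1_r$ the indicator function of $\{|x|\le r\}$, and by $1(S\le a)$ a spectral projection of $S$. We fix a radial $\chi\in C_0^\infty$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Constants implicit in $\lesssim$ and $\sim$ may depend on the equation, on $s$, on orders of differentiation or decay, and on the number $R$ of Sect.~\ref{sec:def}. They never depend on time. Since the spaces $\Sigma_s$ are nested, we may and do assume
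\begin{equation}\label{eq:s}
\tfrac d2<s<\min\big\{1+\tfrac2d,\ 2+\tfrac d2-\mu\big\}.
\end{equation}
In particular $1<s<2$.

\section{Definition of $K(t)$ and of the norms $X_t$}\label{sec:def}

For a large number $R\ge10$ set
\[
\ell=\ell(t):=Rt^{\frac2{2+\mu}},\qquad\eta:=R^{-2-\mu},\qquad V_*(t,x):=\big(1-\chi(x/\ell)\big)V(x).
\]
Then $\ell^{-\mu}=\eta\ell^2/t^2$ and $\ell^2\ge t$, and $\ell/t$ is decreasing.

\begin{lemma}\label{lem:HJ}
For $R$ large there is a smooth solution $\Psi$ of $\partial_t\Psi+\frac12|\nabla\Psi|^2+V_*=0$ on $[1,\infty)\times\R^d$ which equals $|x|^2/2t$ for $|x|\le\ell$. With constants independent of $R$, it satisfies
\begin{equation}\label{eq:Psi}
\Big|\partial_x^\alpha\Big(\Psi-\frac{|x|^2}{2t}\Big)\Big|\le C_\alpha\eta\,\frac{|x|^{2-|\alpha|}}t,\qquad\Big|\nabla\Psi-\frac xt\Big|\le C\,\frac\ell t .
\end{equation}
\end{lemma}

\begin{proof}
Solve $\ddot x=-\nabla V_*(t,x)$ with $x(1)=\dot x(1)=y$. Then $Y:=x/t$ and $P:=\dot x$ satisfy
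\begin{equation}\label{eq:YP}
Y=y-\int_1^t\Big(1-\frac\tau t\Big)\nabla V_*(\tau,\tau Y)\,d\tau,\qquad P=Y-\int_1^t\frac\tau t\,\nabla V_*(\tau,\tau Y)\,d\tau .
\end{equation}
For $|y|/2\le|z|\le2|y|$ we have
\[
\big|\partial_z^\alpha[\nabla V_*(\tau,\tau z)]\big|\le C_\alpha g(\tau,y)|y|^{1-|\alpha|},\qquad g:=\tau^{-\mu-1}|y|^{-\mu-2}1_{\{2\tau|y|\ge\ell(\tau)\}}.
\]
On the support of $g$ we have $\tau^{-\mu}|y|^{-\mu-2}\le2^{2+\mu}\eta$, so $\int g\,d\tau\le C\eta$. For $R$ large, a continuity argument gives $|Y-y|\le C\eta|y|$. Differentiating \eqref{eq:YP} and using Gronwall's inequality, we get by induction on $|\alpha|$
\[
|\partial_y^\alpha(Y-y)|+|\partial_y^\alpha(P-y)|\le C_\alpha\eta|y|^{1-|\alpha|}.
\]
Hence $Y(t,\cdot)$ is a diffeomorphism of $\R^d$. The method of characteristics gives a solution with $\Psi(1,x)=|x|^2/2$ and $\nabla\Psi(t,tY)=P$.

If $t|y|\le\ell(t)$, the trajectory is free up to time $t$. So $\Psi=|x|^2/2t$ for $|x|\le\ell$. We have $\nabla\Psi(t,x)-x/t=(P-Y)(t,Y^{-1}(t,x/t))$. This gives the first estimate for $|\alpha|\ge1$, and the case $\alpha=0$ follows by integration along rays. Finally $\tau|\nabla V_*(\tau,\cdot)|\le C\eta\ell(\tau)/\tau$, so \eqref{eq:YP} gives $|P-Y|\le C\ell/t$.
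\end{proof}

We remove the phase near the origin by setting
\[
\Theta:=\big(1-\chi(2x/\ell)\big)\Psi,\qquad Q:=V+\partial_t\Theta+\tfrac12|\nabla\Theta|^2,\qquad H_Q:=-\tfrac12\triangle+Q,
\]
and we define
\begin{equation}\label{eq:K}
K(t):=e^{\im\Theta}\,t^2H_Q\,e^{-\im\Theta}.
\end{equation}
For $|x|\le\ell/2$ we have $\Theta=0$, $Q=V$ and $K=t^2H$. For $|x|\ge\ell$ we have $\Theta=\Psi$ and $Q=\chi(x/\ell)V$, so $Q=0$ for $|x|\ge2\ell$. Furthermore
\begin{equation}\label{eq:Q}
\begin{aligned}
&|\partial^\alpha\Theta|\lesssim|x|^{2-|\alpha|}/t,\qquad|\nabla\Theta-x/t|\lesssim\ell/t,\\
&|Q|+t|\partial_tQ|+\ell|\nabla Q|\lesssim\ell^2/t^2\quad\text{for }|x|\ge\ell/2 .
\end{aligned}
\end{equation}

Next we introduce the weights
\[
n(t,r):=\Big(\frac tr\Big)^{\frac2\mu},\qquad m(t,x):=1+\Big(\frac{\jp x^{\mu/2}}t+\frac1{n(t,\jp x)}\Big)^{-1}.
\]
Directly from the definitions, $n(t,\ell)\sim\ell$ and
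\begin{equation}\label{eq:m}
\begin{aligned}
&m\sim t\jp x^{-\mu/2}\gtrsim\ell\ \text{ for }|x|\le5\ell,\qquad m\sim1+n(t,|x|)\ \text{ for }|x|\ge\ell/2,\\
&t/\jp x\lesssim m\lesssim t,\qquad|\partial_x^\alpha m|\lesssim m\jp x^{-|\alpha|},\qquad t^2|Q|\lesssim m^2\ \text{ for }|x|\ge1/2 .
\end{aligned}
\end{equation}
The norms in which we shall solve \eqref{eq:NLS} are
\begin{equation}\label{eq:X}
\|f\|_{X_t}:=\|m(t)^sf\|+t^s\|e^{-\im\Theta(t)}f\|_{\dot H^s}.
\end{equation}
The part of $f$ with low velocity is measured by the seminorm
\begin{equation}\label{eq:E}
\cE_t(f):=t^2\|1_{5\ell}Hf\|+\sum_{r=5\cdot2^k\ell,\ k\ge0}n(t,r)^2\|1_rf\|,\qquad f\in D(H).
\end{equation}

\section{Commutative properties of $K(t)$}\label{sec:comm}

For $f\in H^1$ and $\omega$ real, bounded and Lipschitz, we shall often use
\begin{equation}\label{eq:IMS}
{\rm Re}\,\langle Hf,\omega^2f\rangle=\langle H\omega f,\omega f\rangle-\tfrac12\||\nabla\omega|f\|^2 .
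\end{equation}
Let $\cD:=\{f\in D(H):|x|^2f\in L^2\}$. Applying \eqref{eq:IMS} to truncations of $\jp x$ gives $\||x|\nabla f\|^2\lesssim(\|Hf\|+\|f\|)\|\jp x^2f\|$. Hence $K(t)$ maps $\cD$ into $L^2$. Since $[H,|x|^2]=-2x\cdot\nabla-d$, the usual argument with truncated weights shows that $e^{-\im tH}$ is a strongly continuous group on $\cD$.

\begin{lemma}\label{lem:comm}
Let $T:=\nabla\Theta\cdot\nabla+\frac12\triangle\Theta$. Then
\begin{equation}\label{eq:conj}
e^{-\im\Theta}(\partial_t+\im H)e^{\im\Theta}=\partial_t+T+\im H_Q .
\end{equation}
Moreover $[\partial_t+\im H,K(t)]=e^{\im\Theta}\mathcal Ce^{-\im\Theta}$, where
\[
\mathcal C=2tH_Q+t^2\Big(\partial_tQ+\nabla\Theta\cdot\nabla Q+\sum_{j,k}\Theta_{jk}\partial_j\partial_k+\nabla\triangle\Theta\cdot\nabla+\tfrac14\triangle^2\Theta\Big).
\]
\end{lemma}

\begin{proof}
Formula \eqref{eq:conj} is a direct computation. It gives $\mathcal C=[\partial_t+T,t^2H_Q]$. It remains to use $[T,Q]=\nabla\Theta\cdot\nabla Q$ and
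\[
[\triangle,T]=2\sum\Theta_{jk}\partial_j\partial_k+2\nabla\triangle\Theta\cdot\nabla+\tfrac12\triangle^2\Theta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:energy}
There is $C_1$ independent of $R$ such that, for $f\in\cD$, $1\le\tau\le t$ and $u(t)=e^{-\im(t-\tau)H}f$,
\[
\|K(t)u(t)\|\le\|K(\tau)f\|+\int_\tau^t\Big(C_1\eta\|K(\sigma)u(\sigma)\|+C\|f\|+C\cE_\sigma(u(\sigma))\Big)\frac{d\sigma}\sigma .
\]
\end{proposition}

\begin{proof}
Let $w=e^{-\im\Theta}u$. We estimate $\mathcal Cw$ in three regions.

For $|x|\le\ell/2$ we have $\mathcal Cw=2tHu$, whose norm there is at most $2\cE_t(u)/t$.

On $\Omega:=\{\ell/2\le|x|\le4\ell\}$ we use the interior elliptic estimate at the length scale $t/\ell\le\ell$. Since $|V|\lesssim\ell^2/t^2$ for $|x|\ge\ell/3$, it gives
\begin{equation}\label{eq:ell}
t^2\|\nabla^2u\|_{L^2(\Omega)}+t\ell\|\nabla u\|_{L^2(\Omega)}+\ell^2\|1_{5\ell}u\|\lesssim\cE_t(u).
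\end{equation}
By \eqref{eq:Q} and $t\le\ell^2$, on $\Omega$ we have $t|\mathcal Cw|\lesssim t^2|\nabla^2u|+t\ell|\nabla u|+\ell^2|u|$. So this region also contributes at most $C\cE_t(u)/t$.

For $|x|\ge2\ell$ we have $Q=0$, and the second order part of $\mathcal C$ is $t\sum(t\Psi_{jk}-\delta_{jk})\partial_j\partial_k$. By \eqref{eq:Psi},
\[
|\mathcal Cw|\le C\eta t\big(|\nabla^2w|+|x|^{-1}|\nabla w|+|x|^{-2}|w|\big).
\]
Interior elliptic estimates on dyadic annuli give, with $C$ independent of $R$,
\[
\|\mathcal Cw\|_{L^2(|x|\ge4\ell)}\le\frac{C\eta}t\Big(\|t^2\triangle w\|_{L^2(|x|\ge2\ell)}+\big\|(t/|x|)^2u\big\|_{L^2(|x|\ge2\ell)}\Big).
\]
The first norm is at most $2\|Ku\|$. The second is $\lesssim\|u\|+\cE_t(u)$, because $t/|x|\le1+n(t,|x|)$.

By Lemma \ref{lem:comm}, the equation $(\partial_t+\im H)Ku=e^{\im\Theta}\mathcal Cw$ holds in distributions away from $x=0$. It also holds when tested against elements of $D(H)$ supported in $|x|<\ell/2$, where $K=t^2H$. By a partition of unity it holds against all compactly supported elements of $D(H)$, and these form a core. Duhamel's formula now gives the result.
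\end{proof}

The next two lemmas control the source $\cE$ for two kinds of data. In both, $1\le\tau\le t$, and the constants do not depend on $\tau,t,\lambda,L$.

\begin{lemma}\label{lem:inner}
Let $\lambda\ge\ell(\tau)$, and let $f\in D(H)$ be supported in $|x|\le\lambda$. Then
\[
\cE_t(e^{-\im(t-\tau)H}f)\lesssim\lambda^2\|f\|+\tau^2\|Hf\| .
\]
\end{lemma}

\begin{lemma}\label{lem:outer}
Let $\lambda\ge1$, $L\ge\max\{\lambda,2\ell(\tau)\}$ and $n(\tau,L)\lesssim\lambda$. Let $f=e^{\im\Psi(\tau)}a$, where $a$ is smooth, is supported in $L/2\le|x|\le2L$, and satisfies $\|\partial^\alpha a\|\le C_\alpha(\lambda/\tau)^{|\alpha|}$ for all $\alpha$. Then
\[
\cE_t(e^{-\im(t-\tau)H}f)\lesssim n(\tau,L)^2+\lambda^3/L .
\]
\end{lemma}

Both lemmas are proved in Sect.~\ref{sec:source}.

\section{Spectral theory for $H$}\label{sec:spec}

The first lemma says that waves of low energy stay far from the origin. Estimates of this kind go back to Yafaev \cite{Y82} and Nakamura \cite{N}.

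\begin{lemma}\label{lem:hardy}
We have $\langle Hf,f\rangle\sim\mathfrak q(f):=\|\nabla f\|^2+\||x|^{-\mu/2}f\|^2$. For every integer $N\ge1$,
\begin{equation}\label{eq:hardy}
\|\jp x^{-N\mu}f\|\lesssim\|H^Nf\| .
\end{equation}
\end{lemma}

\begin{proof}
The bound $\langle Hf,f\rangle\lesssim\mathfrak q(f)$ is clear. Integrating \eqref{eq:H2} along rays gives $V\gtrsim|x|^{-\mu}$ for $|x|\ge r_0$. On a ball, $|x|^{-\mu}$ is infinitesimally form bounded with respect to the $H^1$ norm. Hence
\begin{equation}\label{eq:garding}
\mathfrak q(f)\lesssim\langle Hf,f\rangle+C\|1_{r_0}f\|^2,\qquad\mathfrak q(f)\lesssim\langle(-\triangle-x\cdot\nabla V)f,f\rangle+C\|1_{r_0}f\|^2 .
\end{equation}
The essential spectrum of $H$ is $[0,\infty)$, so $H\ge0$ by (H).

Suppose that $\mathfrak q(f_k)=1$ and $\langle Hf_k,f_k\rangle\to0$. A subsequence converges to some $f$, weakly for $\mathfrak q$ and strongly in $L^2_{loc}$. By \eqref{eq:garding} we have $f\ne0$. By the Cauchy--Schwarz inequality for the form of $H$, we have $Hf=0$ weakly. Use \eqref{eq:IMS} and \eqref{eq:garding} with $\omega=\jp x^a\chi(x/k)$ and let $k\to\infty$. This gives $\|\jp x^{a-\mu/2}f\|\lesssim\|\jp x^{a-1}f\|$. Starting from $\jp x^{-\mu/2}f\in L^2$, each step gains the power $1-\mu/2>0$. So $f\in L^2$ is an eigenfunction, contrary to (H). This proves the first claim.

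Now take $\omega=(M+\jp x)^a$ with $a<0$. Then $|\nabla\omega|\le|a|M^{\mu/2-1}\jp x^{-\mu/2}\omega$. For $M$ large, \eqref{eq:IMS} and the first claim give $\|\jp x^{-\mu/2}\omega f\|^2\lesssim{\rm Re}\langle Hf,\omega^2f\rangle$. Thus $\|\jp x^{a-\mu/2}f\|\lesssim\|\jp x^{a+\mu/2}Hf\|$. Iteration gives \eqref{eq:hardy}.
\end{proof}

Let $A:=-\im(x\cdot\nabla+\frac d2)$ and $\ad_AS:=[A,S]$. For $\phi\in C_0^\infty(0,\infty)$ and $E>0$ write $\phi_E:=\phi(H/E)$. At a fixed energy the next three lemmas are standard, see \cite{Mo,JMP,HSS}. We give proofs because we need them uniformly in $E\in(0,\infty)$.

\begin{lemma}\label{lem:A}
For every $N$, uniformly in $E,r>0$,
\[
\|\ad_A^N\phi_E\|\lesssim1,\qquad\|1_r\phi_EA^N\|\lesssim\jp{r\sqrt E}^N .
\]
\end{lemma}

\begin{proof}
Set $G:=(1+H/E)^{-1}$ and $\|f\|_\pm:=\|G^{\mp1/2}f\|$. The family
\[
e^{\im zA}He^{-\im zA}=-\tfrac12e^{-2z}\triangle+V(e^zx)
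\]
is a smooth function of $z\in\R$ with values in the bounded operators from $H^1$ to $H^{-1}$. Its derivatives at $z=0$ are $B_k=-\frac12(-2)^k\triangle+(x\cdot\nabla)^kV$. By \eqref{eq:H1} and Lemma \ref{lem:hardy}, $\|E^{-1}B_kf\|_-\lesssim\|f\|_+$.

Each $S=\ad_A^kG$ is a linear combination of products $G(E^{-1}B_{k_1})G\cdots(E^{-1}B_{k_j})G$, so it is uniformly bounded. It follows that $\|\ad_A^Ne^{\im zG}\|\lesssim\jp z^N$. Since $\phi_E$ is a fixed $C_0^\infty$ function of $G$, Fourier inversion gives the first estimate.

Let $\omega:=(N+\jp{\sqrt Ex})^{-1}$ and $0\le j\le N$, so that $|\nabla\omega^j|\le\sqrt E\,\omega^j$. By \eqref{eq:IMS} and Lemma \ref{lem:hardy},
\[
\|\omega^jGf\|_+\le2\|\omega^jf\|_-,\qquad\|\omega^jE^{-1}B_kf\|_-\lesssim\|\omega^jf\|_+,\qquad\|\omega^{j+1}Af\|\lesssim\|\omega^jf\|_+ .
\]
Thus $\|\omega^{j+1}ASf\|\lesssim\|\omega^jf\|$ for every $S=\ad_A^kG$. Put $|f|_j:=\sum_{i\le j}\|\omega^iA^if\|$. From $A^{i+1}S=\sum_k\binom ikA(\ad_A^kS)A^{i-k}$ we get $|Sf|_{j+1}\lesssim|f|_j$ for $j<N$.

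Write $\phi_E=G^N\tilde\phi_E$ with $\tilde\phi\in C_0^\infty(0,\infty)$. Then $\ad_A^k\phi_E$ is a sum of products of $N$ operators of the type $S$, with a uniformly bounded factor on the right. So $|(\ad_A^k\phi_E)f|_N\lesssim\|f\|$. Since $\phi_EA^N=\sum_k(-1)^k\binom NkA^{N-k}\ad_A^k\phi_E$, we conclude that $\|\omega^N\phi_EA^N\|\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:mourre}
There are $\theta>0$ and $\varsigma\in(0,\frac12)$ such that, for all $E>0$ and $I=[(1-\varsigma)E,(1+\varsigma)E]$,
\[
1_I(H)\,\im[H,A]\,1_I(H)\ge6\theta E\,1_I(H).
\]
\end{lemma}

\begin{proof}
We have $\im[H,A]=-\triangle-x\cdot\nabla V\ge cH-C1_{r_0}$ by \eqref{eq:garding}. So it is enough to show that $E^{-1}\|1_{r_0}1_I(H)\|^2$ is small, uniformly in $E$, when $\varsigma$ is small.

For large $E$ this is trivial. For small $E$ this quantity is $O(E)$ by \eqref{eq:hardy}. For $E$ in a compact subset of $(0,\infty)$, it tends to $0$ uniformly as $\varsigma\to0$. Indeed $1_{r_0}1(H\le M)$ is compact for every $M$, and the spectral measures of $H$ have no atoms.
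\end{proof}

\begin{lemma}\label{lem:prop}
Let ${\rm supp}\,\phi\subset[\frac12,2]$. Let $E,r>0$ and $t,q\ge0$, and assume $\rho:=q+\theta Et>0$. For every $N$, uniformly in these parameters,
\begin{equation}\label{eq:prop}
\|1_re^{-\im tH}\phi_Eg\|\lesssim\|1(A\le3q-\rho)g\|+\Big(\frac{\jp{r\sqrt E}}\rho\Big)^N\|g\| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\rho\ge1$. Take $\tilde\phi\in C_0^\infty(0,\infty)$ with $\tilde\phi\phi=\phi$. By Lemma \ref{lem:A}, $\|1_r\tilde\phi_E1(A>\rho)\|\lesssim(\jp{r\sqrt E}/\rho)^N$. So, with $a:=3q-\rho$, it suffices to prove
\begin{equation}\label{eq:HSS}
\|1(A\le\rho)e^{-\im tH}\phi_E1(A\ge a)\|\lesssim\rho^{-N}.
\end{equation}
We follow the scheme of \cite{HSS}. Let $h:=k(H/E)$, where $k\in C_0^\infty(0,\infty)$ is real and $k(z)=z$ on $[\frac14,4]$. By a finite partition of $\phi$ and Lemma \ref{lem:mourre}, we may assume that there is a real $\psi\in C_0^\infty(\frac14,4)$ with
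\[
\psi\phi=\phi,\qquad\psi_E\,\im[h,A]\,\psi_E\ge3\theta\psi_E^2 .
\]
For $\|f\|=1$ and $0\le\sigma\le Et\le\rho/\theta$ set
\[
u_\sigma:=e^{-\im\sigma h}\phi_E1(A\ge a)f,\qquad A_\sigma:=(A-a-3\theta\sigma)/\rho .
\]

Let $S$ be a bounded operator whose commutators $S_j:=(-\ad_A)^jS$ are all bounded, and let $F'\in C_0^\infty$. Fourier inversion and Taylor's formula for $e^{-\im zA}Se^{\im zA}$ give
\begin{equation}\label{eq:exp}
[S,F(A_\sigma)]=\sum_{j=1}^N\frac{\rho^{-j}}{j!}F^{(j)}(A_\sigma)S_j+O(\rho^{-N-1}).
\end{equation}
In particular $F(A_\sigma)S\tilde F(A_\sigma)=O(\rho^{-N})$ for every $N$, if $\tilde F$ is bounded and vanishes on ${\rm supp}\,F$. By Lemma \ref{lem:A} this applies, uniformly in $E$, to $S=h,\phi_E,\psi_E$ and to their commutators with $A$.

Let $\mathcal F$ be the class of functions $F(z)=\int_z^\infty b^2$ with $b\in C_0^\infty(-1,0)$ real. Given such an $F$, choose $b_1\in C_0^\infty(-1,0)$ real and equal to $1$ near ${\rm supp}\,b$. Choose $F_1\in\mathcal F$ with $b_1^2\le F_1$. We omit the argument $A_\sigma$ of these functions. By \eqref{eq:exp},
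\begin{align*}
\frac d{d\sigma}\langle Fu_\sigma,u_\sigma\rangle&=\langle\im[h,F]u_\sigma,u_\sigma\rangle+\frac{3\theta}\rho\|bu_\sigma\|^2\\
&=-\frac1\rho\big\langle(\im[h,A]-3\theta)bu_\sigma,bu_\sigma\big\rangle+O\big(\rho^{-2}\|b_1u_\sigma\|^2+\rho^{-N-1}\big).
\end{align*}
Since $u_\sigma=\psi_Eu_\sigma$, we also have $bu_\sigma=\psi_Ebu_\sigma+O(\rho^{-1}\|b_1u_\sigma\|+\rho^{-N})$. So the first term in the last line is nonpositive, up to an error of the size already displayed.

At $\sigma=0$ we have $\langle Fu_0,u_0\rangle=O(\rho^{-N})$, because $F$ vanishes near $[0,\infty)$. Integrating in $\sigma$, we find for $M(F):=\sup_\sigma\langle Fu_\sigma,u_\sigma\rangle$ that
\[
M(F)\lesssim\rho^{-1}M(F_1)+\rho^{-N}.
\]
After $N$ iterations, $M(F)\lesssim\rho^{-N}$. At $\sigma=Et$ the condition $A\le\rho$ means $A_\sigma\le-1$, and $F$ is a positive constant on $(-\infty,-1]$ if $b\ne0$. Since $N$ is arbitrary, \eqref{eq:HSS} follows.
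\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the following linear estimate, which is proved in Sect.~\ref{sec:equiv}.

\begin{proposition}\label{prop:lin}
Given $\delta>0$, for $R$ large enough we have
\[
\|e^{-\im(t-\tau)H}f\|_{X_t}\lesssim(t/\tau)^\delta\|f\|_{X_\tau}\qquad\text{for all }1\le\tau\le t .
\]
\end{proposition}

We fix
\[
\kappa_0:=\min\Big\{s-1,\frac\mu{2+\mu},\frac{d(p-1)}2-1\Big\},\quad a:=\frac{\kappa_0}8,\quad\gamma:=s-\frac d2,\quad\delta:=\frac{a\gamma}4 .
\]
We then fix $R$ according to Proposition \ref{prop:lin}. To $u$ we associate
\[
v(t,y):=t^{\frac d2}e^{-\im\Theta(t,ty)}u(t,ty).
\]
Then $\cN(u)(t,ty)=t^{-1}\cN(v)(t,y)$ and
\[
\|u\|_{X_t}=\|m(t,t\,\cdot)^sv\|+\|v\|_{\dot H^s}\gtrsim\|v\|_{H^s}\gtrsim\|v\|_\cB .
\]
Multiplication by $e^{-\im\Theta(1)}$ is bounded on $L^2$ and from $\Sigma_2$ to $H^2$. By interpolation, $\|u_0\|_{X_1}\lesssim\epsilon$.

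\begin{lemma}\label{lem:nonl}
Let $F(u):=\cN(u)u+\nu_3|u|^{p-1}u$ and $z:=\|v\|_\cB$. Then
\begin{align}
\|\cN(v)\|_{L^\infty}&\lesssim z^{2/d}+z^2,\qquad\|\cN(v)v\|_{H^s}\lesssim(z^{2/d}+z^2)\|v\|_{H^s},\label{eq:nl1}\\
\|F(u)\|_{X_t}&\lesssim t^{-1}(z^{2/d}+z^2+z^{p-1})\|u\|_{X_t}.\label{eq:nl2}
\end{align}
On bounded subsets of $\cB$, the map $F$ is Lipschitz for the $L^2$ norm, and $\|\cN(v)-\cN(\tilde v)\|_{L^\infty}\lesssim\|v-\tilde v\|_\cB^{2/d}$.
\end{lemma}

\begin{proof}
For the powers we use the known inequality
\[
\||v|^{k-1}v\|_{\dot H^s}\lesssim\|v\|_{L^\infty}^{k-1}\|v\|_{\dot H^s}\qquad\text{for }k\ge1+\tfrac2d,\quad0\le s<\min\{2,k\},
\]
see \cite[Lemma 2.3]{HN} and \cite{GOV}.

Let $\Phi:=|y|^{-1}*|v|^2$. Splitting the kernel at $|y|=1$ gives $\|\Phi\|_{L^\infty}\lesssim z^2$. Since $-\frac d2<s+1-d<1$,
\[
\|\Phi\|_{\dot H^s}=c\||v|^2\|_{\dot H^{s+1-d}}\lesssim\||v|^2\|_{L^1}+\||v|^2\|_{H^1}\lesssim z\|v\|_{H^s}.
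\]
The product rule $\|\Phi v\|_{\dot H^s}\lesssim\|\Phi\|_{L^\infty}\|v\|_{\dot H^s}+\|\Phi\|_{\dot H^s}\|v\|_{L^\infty}$ completes the proof of \eqref{eq:nl1}. Estimate \eqref{eq:nl2} follows by scaling, since the weighted part of the norm needs only the $L^\infty$ bounds. The last two statements follow from the same splitting of the kernel and from $2/d\le1$.
\end{proof}

On a short time interval, consider the functions in $C_tL^2$ with $\sup_t\|u\|_{X_t}\le M$. They form a complete space for the metric of $C_tL^2$. By Proposition \ref{prop:lin} and Lemma \ref{lem:nonl}, the Duhamel map is a contraction on it for suitable $M$. We obtain a solution which persists as long as $\|u\|_{X_t}$ is bounded. By interpolation, $u$ and $v$ are continuous with values in $\cB$. Uniqueness in $C_t\cB$ follows from the Lipschitz bound. The $L^2$ norm is conserved, since $F(u)$ is $u$ times a bounded real function.

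Suppose now that $\|v(t)\|_\cB\le\epsilon^{1/2}$ on an interval $[1,t_1]$. Then
\[
t^{-\delta}\|u(t)\|_{X_t}\le C\epsilon+C\epsilon^{1/d}\int_1^t\tau^{-\delta}\|u(\tau)\|_{X_\tau}\frac{d\tau}\tau .
\]
So, for $\epsilon_0$ small,
\begin{equation}\label{eq:growth}
\|u(t)\|_{X_t}\lesssim\epsilon t^{2\delta}.
\end{equation}

To improve the bound on $\|v\|_\cB$ we reduce the equation to an ordinary differential equation, as in \cite{HN,LS,IT}. Let $\beta(t,y):=\nabla\Theta(t,ty)-y$. By \eqref{eq:conj}, in the sense of distributions,
\begin{align*}
\partial_tv&=-\frac\im t\,\cN(v)v+\mathcal R,\\
\mathcal R&:=\frac\im{2t^2}\triangle v-\frac1{2t}\big(\beta\cdot\nabla v+{\rm div}(\beta v)\big)-\im Q(t,ty)v-\im\nu_3t^{-\frac{d(p-1)}2}|v|^{p-1}v .
\end{align*}
By \eqref{eq:Q}, $\|\beta\|_{L^\infty}\lesssim t^{-\mu/(2+\mu)}$. For $|x|\ge1$, \eqref{eq:m} gives $|Q|\lesssim t^{-2}m^2\lesssim t^{-s}m^s$. On the remaining ball,
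\[
\|V(t\,\cdot)v\|_{L^1(|y|\le1/t)}\lesssim t^{-d}\|v\|_{L^\infty},
\]
and $L^1\subset H^{-2}$. Therefore
\[
\|\mathcal R\|_{H^{-2}}\lesssim t^{-1-\kappa_0}\|u\|_{X_t}.
\]

Let $\Pi:=\chi(-\im t^{-a}\nabla)$. By the Cauchy--Schwarz inequality in Fourier space,
\[
\|\Pi g\|_\cB\lesssim t^{4a}\|g\|_{H^{-2}},\qquad\|(1-\Pi)g\|_\cB+t\|(\partial_t\Pi)g\|_\cB\lesssim t^{-4\delta}\|g\|_{H^s}.
\]
We have $\partial_t(\Pi v)=-\frac\im t\cN(v)\Pi v+\mathcal R_1$, where
\[
\mathcal R_1:=(\partial_t\Pi)v+\Pi\mathcal R+\frac\im t(1-\Pi)\big(\cN(v)v\big)-\frac\im t\cN(v)(1-\Pi)v .
\]
By \eqref{eq:nl1} and \eqref{eq:growth},
\[
\|\mathcal R_1\|_\cB\lesssim\epsilon t^{-1-2\delta},\qquad\|(1-\Pi)v\|_\cB\lesssim\epsilon t^{-2\delta}.
\]
The function $\Gamma(t):=\int_1^t\cN(v(\tau))\,d\tau/\tau$ is real, and $\partial_t(e^{\im\Gamma}\Pi v)=e^{\im\Gamma}\mathcal R_1$. Hence $\|v(t)\|_\cB\le C\epsilon$ on $[1,t_1]$, with $C$ independent of $t_1$. For $\epsilon_0$ small this closes the continuity argument. So the solution is global, and \eqref{eq:decay} and \eqref{eq:growth} hold for all $t\ge1$.

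The same estimates give $W_0\in\cB$ with $\|e^{\im\Gamma}v-W_0\|_\cB\lesssim\epsilon t^{-2\delta}$. Since $\cN(v)$ depends only on $|v|$, Lemma \ref{lem:nonl} gives $\|\cN(v)-\cN(W_0)\|_{L^\infty}\lesssim t^{-\delta}$. So
\[
\Gamma(t)=\cN(W_0)\log t+\Gamma_\infty+O_{L^\infty}(t^{-\delta})
\]
for a bounded continuous real function $\Gamma_\infty$. With $W:=e^{-\im\Gamma_\infty}W_0$ we obtain \eqref{eq:scatt} with $\Theta$ in place of $\Psi$. The function $W$ is a uniform limit of continuous functions vanishing at infinity, and $\|W\|=\|u_0\|$.

The phases $\Theta$ and $\Psi$ differ only for $|y|\le\varrho:=\ell/t\lesssim t^{-a}$. On this ball $m\gtrsim\ell\ge1/\varrho$, so the $L^2$ norm of $v$ there is $\lesssim\varrho^s\|u\|_{X_t}$. Since $H^s\subset C^\gamma$, we get
\[
\|1_\varrho v\|_\cB\lesssim\big(\varrho^s+\varrho^{s-d/2}+\varrho^\gamma\big)\|u\|_{X_t}\lesssim\epsilon t^{-2\delta}.
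\]
This proves \eqref{eq:scatt} and $W(0)=0$. The properties of $\Psi$ are in Lemma \ref{lem:HJ}. \qed

\begin{proof}[Proof of Corollary \ref{cor:dollard}]
The function $\varphi(t,y):=\Psi(t,ty)-\frac t2|y|^2$ satisfies
\[
\partial_t\varphi=-\tfrac12|\nabla\Psi(t,ty)-y|^2-V_*(t,ty).
\]
Let $y$ vary in a compact subset of $\R^d\setminus\{0\}$. Then $V_*(t,ty)=V(ty)$ for large $t$. By \eqref{eq:YP}, $|\nabla\Psi(t,ty)-y|\lesssim t^{-1}\int_1^t\tau^{-\mu}d\tau$, which is square integrable in $t$ if $\mu>1/2$. So $\varphi+\int_1^tV(\tau y)\,d\tau$ converges to some $\varphi_\infty(y)$, locally uniformly in $y\ne0$. Since $W\in L^2$ is continuous and vanishes at $0$ and at infinity, the claim follows with $e^{\im\varphi_\infty}W$ in place of $W$.
\end{proof}

\section{Equivalence of norms and proof of Proposition \ref{prop:lin}}\label{sec:equiv}

In this section $\lambda$ runs over $1,2,4,\dots$. For a self-adjoint operator $S\ge0$ and $0<s<2$ we have
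\begin{equation}\label{eq:schur}
\Big\|S^{\frac s2}\sum_\lambda g_\lambda\Big\|^2\lesssim\sum_\lambda\lambda^{2s}\big(\|g_\lambda\|+\lambda^{-2}\|Sg_\lambda\|\big)^2 .
\end{equation}
To see this, project on the spectral shells $S\sim k^2$ with $k$ dyadic, and apply Schur's test to the matrix $(k/\lambda)^s\min\{1,(\lambda/k)^2\}$.

\begin{lemma}\label{lem:sob}
For $s$ as in \eqref{eq:s} we have $D((1+H)^{s/2})=H^s$, with equivalent norms.
\end{lemma}

\begin{proof}
The form domain of $H$ is $H^1$. By interpolation and duality, $\|(1+H)^{\sigma/2}f\|\sim\|f\|_{H^\sigma}$ for $|\sigma|\le1$, and in particular for $\sigma=s-2$. So it suffices to show that $1+H:H^s\to H^{s-2}$ is an isomorphism.

This map is injective, since $H^s\subset H^1$. By the Fredholm alternative it remains to check that $V:H^s\to H^{s-2}$ is compact. This is clear for $(1-\chi)V$. Let $\frac1k=\frac12+\frac{2-s}d$. By \eqref{eq:s} we have $k>1$ and $\mu k<d$. So $\chi V\in L^k$ and $L^k\subset H^{s-2}$. Since $H^s$ embeds compactly in $C(\{|x|\le2\})$, the operator $\chi V$ is compact too.
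\end{proof}

\begin{lemma}\label{lem:synth}
Let $u=\sum_\lambda u_\lambda$ in $L^2$, with $u_\lambda\in\cD$ and
\[
\|u_\lambda\|+\lambda^{-2}\big(\|K(t)u_\lambda\|+\cE_t(u_\lambda)\big)\le c_\lambda .
\]
Then $\|u\|_{X_t}^2\lesssim\sum\lambda^{2s}c_\lambda^2$.
\end{lemma}

\begin{proof}
We claim that for $g\in\cD$
\begin{equation}\label{eq:two}
\|m^2g\|+t^2\|(1+H)\chi g\|+t^2\|\triangle((1-\chi)e^{-\im\Theta}g)\|\lesssim\|g\|+\|K(t)g\|+\cE_t(g).
\end{equation}
Call $M$ the right hand side. By \eqref{eq:m}, $\|m^2g\|_{L^2(|x|\ge\ell)}\lesssim M$. By \eqref{eq:m}, \eqref{eq:hardy} with $N=1$, and \eqref{eq:ell},
\[
\|m^21_\ell g\|\lesssim t^2\|\jp x^{-\mu}\chi(x/\ell)g\|\lesssim t^2\|H(\chi(x/\ell)g)\|\lesssim M .
\]
Since $t^2|Q|\lesssim m^2$ for $|x|\ge1/2$, we deduce that $t^2\|\triangle(e^{-\im\Theta}g)\|_{L^2(|x|\ge1/2)}\lesssim M$. For $|x|\le3$ we have $m\sim t$ and $\Theta=0$. So $t^2\|g\|_{H^1(1\le|x|\le2)}\lesssim M$ by the interior elliptic estimate. This bounds the commutators with $\chi$ and proves \eqref{eq:two}.

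Now apply \eqref{eq:schur} three times: with $S=m^2$ to $u_\lambda$, with $S=t^2(1+H)$ to $\chi u_\lambda$, and with $S=-t^2\triangle$ to $(1-\chi)e^{-\im\Theta}u_\lambda$. By Lemma \ref{lem:sob} the second application controls $t^s\|\chi u\|_{H^s}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $w$ be a Schwartz function and $f=e^{\im\Theta(\tau)}w$. Then $w=\sum w_\lambda$ in $L^2$, where $w_\lambda$ is a Schwartz function supported in $\{m(\tau,x)\le2\lambda\}$, and
\begin{equation}\label{eq:atoms}
\|\partial^\alpha w_\lambda\|\le C_\alpha\Big(\frac\lambda\tau\Big)^{|\alpha|}c_\lambda,\qquad\sum\lambda^{2s}c_\lambda^2\lesssim\|f\|_{X_\tau}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_\lambda:=\chi(m(\tau,x)/\lambda)$, where $\chi$ is viewed as a function of the radius. Let $\Pi_\lambda:=\chi(-\im\tau\nabla/\lambda)$. Set $w_1:=\zeta_1\Pi_1w$ and, for $\lambda\ge2$,
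\[
w_\lambda:=\zeta_\lambda(\Pi_\lambda-\Pi_{\lambda/2})w+(\zeta_\lambda-\zeta_{\lambda/2})\Pi_{\lambda/2}w .
\]
The partial sums are $\zeta_\lambda\Pi_\lambda w$, and they converge to $w$. By \eqref{eq:m},
\begin{equation}\label{eq:supp}
\jp x^{-1}\lesssim\lambda/\tau\quad\text{on }\{m\le2\lambda\}.
\end{equation}
So $|\partial^\alpha\zeta_\lambda|\lesssim(\lambda/\tau)^{|\alpha|}$.

For a large fixed $C$ let $\Omega_\lambda:=\{\lambda/C\le m\le C\lambda\}$. Put $c_1:=\|w\|$ and
\[
c_\lambda:=\|w\|_{L^2(\Omega_\lambda)}+\big\|\min\{1,\tau|\xi|/\lambda\}^2\,\widehat w\big\|\qquad(\lambda\ge2).
\]
The second estimate in \eqref{eq:atoms} holds because $0<s<2$.

The first estimate is immediate for $w_1$ and for the first term of $w_\lambda$. For the second term let $g:=\Pi_{\lambda/2}w$. Then $\|g\|_{L^2(\Omega_\lambda)}\lesssim c_\lambda$, and $\|\partial^\alpha g\|\lesssim(\lambda/\tau)^{|\alpha|}c_\lambda$ for $|\alpha|\ge2$. Cover $\{\lambda/2\le m\le2\lambda\}$, with bounded overlap, by balls of radius $c\tau/\lambda$. For $c$ small these balls lie in $\Omega_\lambda$, by \eqref{eq:m} and \eqref{eq:supp}. Interpolation on each ball gives the missing bound for $\nabla g$ on this set.
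\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
By density we may take $f$ as in Lemma \ref{lem:dec}, with $\|f\|_{X_\tau}=1$. We shall write $f=\sum f_\lambda$, with $f_\lambda\in\cD$, in such a way that for all $t\ge\tau$
\begin{equation}\label{eq:goal}
\lambda^2\|f_\lambda\|+\|K(\tau)f_\lambda\|+\cE_t(e^{-\im(t-\tau)H}f_\lambda)\lesssim\lambda^2\tilde c_\lambda,\qquad\sum\lambda^{2s}\tilde c_\lambda^{\,2}\lesssim1 .
\end{equation}
Proposition \ref{prop:energy} and Gronwall's inequality then give
\[
\|K(t)e^{-\im(t-\tau)H}f_\lambda\|\lesssim(t/\tau)^{C_1\eta}\lambda^2\tilde c_\lambda .
\]
The proposition follows from Lemma \ref{lem:synth} as soon as $C_1\eta\le\delta$.

We treat $\chi f$ and $(1-\chi)f$ separately. By \eqref{eq:supp}, the bounds \eqref{eq:atoms} are preserved when $w_\lambda$ is multiplied by $\chi(x/L)$ with any $L\ge1$.

\emph{The part $\chi f=\chi w$.} We have $\chi w_\lambda=0$ unless $\lambda\gtrsim\tau$. So \eqref{eq:schur} with $S=\tau^2(1-\triangle)$ gives $\tau^s\|\chi w\|_{H^s}\lesssim1$. Define
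\[
h_\lambda:=1\big(\lambda^2/4<\tau^2(1+H)\le\lambda^2\big)\chi w,\qquad f_\lambda':=\chi(x/2)h_\lambda .
\]
Then $\chi f=\sum f_\lambda'$, and only $\lambda\ge\tau$ contribute. By Lemma \ref{lem:sob}, $\sum\lambda^{2s}\|h_\lambda\|^2\lesssim1$. The function $f_\lambda'$ is supported in $|x|\le4$, so
\[
\|K(\tau)f_\lambda'\|=\tau^2\|Hf_\lambda'\|\lesssim\lambda^2\|h_\lambda\| .
\]
Lemma \ref{lem:inner}, with radius $R\lambda\ge\ell(\tau)$, gives \eqref{eq:goal} for $f_\lambda'$.

\emph{The part $(1-\chi)f$.} Let $f_\lambda'':=e^{\im\Theta(\tau)}(1-\chi)w_\lambda$. On its support $\tau^2|Q|\lesssim m^2\lesssim\lambda^2$. Hence $\|K(\tau)f_\lambda''\|\lesssim\lambda^2c_\lambda$. Let $L_0:=\max\{\lambda,2\ell(\tau)\}$ and split
\[
f_\lambda''=\chi(x/L_0)f_\lambda''+\sum_{L=2^kL_0,\ k\ge1}\big(\chi(x/L)-\chi(2x/L)\big)f_\lambda'' .
\]

Since $m\gtrsim\ell(\tau)$ for $|x|\le4\ell(\tau)$, the first piece vanishes unless $L_0\sim\lambda$. In that case, on its support,
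\[
|\nabla\Theta|^2+|\triangle\Theta|+|V|\lesssim\lambda^2/\tau^2 .
\]
So $\tau^2\|H(\chi(x/L_0)f_\lambda'')\|\lesssim\lambda^2c_\lambda$. By Lemma \ref{lem:inner} with radius $2L_0$, this piece contributes at most $C\lambda^2c_\lambda$ to $\cE_t$.

The piece with index $L$ vanishes unless $n(\tau,L)\lesssim\lambda$. In that case Lemma \ref{lem:outer} applies to it. These pieces contribute at most
\[
Cc_\lambda\sum_{L\ge\lambda,\ n(\tau,L)\lesssim\lambda}\Big(n(\tau,L)^2+\frac{\lambda^3}L\Big)\lesssim\lambda^2c_\lambda,
\]
since both sums are geometric. Thus \eqref{eq:goal} holds for $f_\lambda:=f_\lambda'+f_\lambda''$ with $\tilde c_\lambda:=\|h_\lambda\|+c_\lambda$.
\end{proof}

\section{Proof of Lemmas \ref{lem:inner} and \ref{lem:outer}}\label{sec:source}

Fix $\phi\in C_0^\infty$, supported in $[\frac12,2]$, with $\sum_{E\in2^{\mathbf Z}}\phi(z/E)=1$ for $z>0$. By (H), $\sum_E\phi_E=1$. Below $\ell=\ell(t)$, and sums over $r$ are as in \eqref{eq:E}. Since $t^2\sim\ell^{2+\mu}$ and $n(t,5\ell)\sim\ell$, for $0<\lambda\lesssim\ell$ and $M\ge4$ we have
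\begin{equation}\label{eq:sum}
t^2\lambda^{-\mu}\Big(\frac\lambda{n(t,5\ell)}\Big)^M+\sum_rn(t,r)^2\min\Big\{1,\Big(\frac\lambda{n(t,r)}\Big)^M\Big\}\lesssim\lambda^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:inner}]
Let $u:=e^{-\im(t-\tau)H}f$. If $\ell\lesssim\lambda$, the sum in \eqref{eq:E} is $\lesssim\lambda^2\|f\|$. For $t\le2\tau$ this is the case, and also $t^2\|Hu\|\le4\tau^2\|Hf\|$. So we may assume $t\ge2\tau$ and $\|f\|=1$.

Let $r\ge\lambda$, and take $\tilde\phi\in C_0^\infty(0,\infty)$ with $\tilde\phi\phi=\phi$. Apply Lemma \ref{lem:prop} with $q=0$ and $g=\tilde\phi_Ef$, so that $\rho\sim Et$. By Lemma \ref{lem:A} and duality, $\|1(A\le-\rho)g\|\lesssim(\jp{\lambda\sqrt E}/\rho)^N$. By \eqref{eq:hardy} and duality, $\|\tilde\phi_E1_\lambda\|\lesssim(E\lambda^\mu)^N$. Hence, for every $N$ and $j=0,1$,
\[
\|1_rH^j\phi_Eu\|\lesssim E^j\min\Big\{1,\ \Big(\frac{\jp{r\sqrt E}}{Et}\Big)^N,\ (E\lambda^\mu)^N\Big\}.
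\]
If $E\lambda^\mu\ge1$, then $r\sqrt E\ge1$. If $E\lambda^\mu\le1$, then $\jp{r\sqrt E}\lesssim r\sqrt E(E\lambda^\mu)^{-1/2}$. In this second case we take the geometric mean of the second bound with exponent $2N$ and the third with exponent $3N$. In both cases we get
\begin{equation}\label{eq:loc}
\|1_rH^j\phi_Eu\|\lesssim E^j\Big(\frac r{t\sqrt E}\Big)^N\min\{1,E\lambda^\mu\}^N .
\end{equation}

If $\lambda\ge\ell$, take $r=5\lambda$. Then
\[
t^2\|1_{5\ell}Hu\|\lesssim\sum_Et^2E\min\Big\{1,\Big(\frac\lambda{t\sqrt E}\Big)^3\Big\}\lesssim\lambda^2,
\]
and the lemma follows. If $\lambda\le\ell$, sum \eqref{eq:loc} over $E$ with $N\ge8/\mu$. For $r\ge\ell$ this gives
\[
\|1_rH^ju\|\lesssim\lambda^{-\mu j}\Big(\frac{r\lambda^{\mu/2}}t\Big)^N=\lambda^{-\mu j}\Big(\frac\lambda{n(t,r)}\Big)^{N\mu/2},
\]
and we conclude by \eqref{eq:sum}.
\end{proof}

For Lemma \ref{lem:outer} we set
\[
E_0:=\frac{L^2}{\tau^2},\qquad\kappa:=\frac\lambda L\le1,\qquad n_0:=n(\tau,L)=E_0^{-1/\mu},\qquad q:=\frac{L^2}{32\tau}.
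\]
The hypotheses imply $\tau/L\le\max\{1,n_0\}\lesssim\lambda$. We write $g\in\cG$ if $g=e^{\im\Psi(\tau)}a$ with $a$ as in Lemma \ref{lem:outer}. The constants $C_\alpha$ may change from line to line, but they do not depend on $\tau,\lambda,L$. Since $1/L\lesssim\lambda/\tau$, the class $\cG$ is stable under multiplication by functions whose derivatives of order $k$ are $O(L^{-k})$ on the annulus, for all $k\ge0$.

The next two lemmas express that an element of $\cG$ has energy about $E_0$ and is outgoing.

\begin{lemma}\label{lem:wkb}
We have $(H/E_0)\cG\subset\cG$. For every $N$, each $f\in\cG$ can be written as $f=(H/E_0)^Ng+\kappa^3f'$ with $g,f'\in\cG$.
\end{lemma}

\begin{proof}
We have $H(e^{\im\Psi}a)=e^{\im\Psi}(\mathfrak ea+\mathcal La)$, where
\[
\mathfrak e:=\tfrac12|\nabla\Psi|^2+V,\qquad\mathcal L:=-\im\nabla\Psi\cdot\nabla-\tfrac\im2\triangle\Psi-\tfrac12\triangle .
\]
On the annulus $|V|\le C\eta|x|^2/\tau^2$. So for $R$ large, \eqref{eq:Psi} gives $\mathfrak e\sim E_0$ and $|\partial^\alpha\mathfrak e|\lesssim E_0L^{-|\alpha|}$.

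On amplitudes in our class, the three terms of $\mathcal L$ cost the factors $L\lambda/\tau^2$, $1/\tau$ and $\lambda^2/\tau^2$. Each of them is $\lesssim\kappa E_0$. This proves the first claim.

Taking $g=e^{\im\Psi}E_0a/\mathfrak e$ we obtain $f=(H/E_0)g+\kappa f'$ with $g,f'\in\cG$. Repeating this twice on the remainder improves $\kappa$ to $\kappa^3$. This is the case $N=1$. The general case follows by applying it to $g$ and using the first claim.
\end{proof}

\begin{lemma}\label{lem:out}
For $g\in\cG$, $\rho\ge q$ and every $k$,
\[
\|1(A\le3q-\rho)g\|\lesssim\Big(\frac{L\lambda}{\tau\rho}\Big)^k .
\]
\end{lemma}

\begin{proof}
Write $x=e^z\omega$ with $z\in\R$ and $\omega\in S^{d-1}$. The unitary map $g\mapsto e^{dz/2}g(e^z\omega)$ turns $A$ into $-\im\partial_z$. It turns $g$ into $e^{\im\psi}b$, where $\psi:=\Psi(\tau,e^z\omega)$ and $b$ is supported in a $z$-interval $[z_0,z_1]$ of length $\log4$. Since $L\lambda/\tau\gtrsim1$, we have $\|\partial_z^jb\|\lesssim(L\lambda/\tau)^j$. On this interval, by \eqref{eq:Psi},
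\[
\partial_z\psi=x\cdot\nabla\Psi\ge\frac{|x|^2}{2\tau}\ge4q,\qquad|\partial_z^j\psi|\lesssim q .
\]
For $\xi\le3q-\rho$ we thus have $\partial_z\psi-\xi\ge q+\rho$. Integrating by parts $k$ times,
\[
\int e^{\im(\psi-\xi z)}b\,dz=\sum_{j\le k}\int e^{\im(\psi-\xi z)}c_j(z,\omega,\xi)\,\partial_z^jb\,dz,\qquad|c_j|+|\partial_zc_j|\lesssim\rho^{-k}.
\]
Insert $c_j(z)=c_j(z_0)+\int_{z_0}^z\partial_zc_j(z')\,dz'$. For each $z'$, apply Plancherel's theorem to the function $1_{\{z>z'\}}e^{\im\psi}\partial_z^jb$. By Minkowski's inequality, the $L^2$ norm of the left hand side over $\{\xi\le3q-\rho\}\times S^{d-1}$ is $\lesssim\rho^{-k}\sum_{j\le k}\|\partial_z^jb\|$. This is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:outer}]
Fix an integer $k\ge8/\mu$, so that $k>4$. Apply Lemma \ref{lem:wkb} with $N=2k+2$. By Lemma \ref{lem:inner} with radius $2L$, the term $\kappa^3f'$ contributes at most $C\kappa^3L^2=C\lambda^3/L$.

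It remains to consider $u:=e^{-\im(t-\tau)H}(H/E_0)^Ng$, which satisfies $\|u\|\lesssim1$. For $E\in2^{\mathbf Z}$ let $\Lambda:=\max\{E/E_0,E_0/E\}$. For $j=0,1$ we have
\[
H^j\phi_E(H/E_0)^Ng=E^j\Lambda^{-N}\phi_E'g_E .
\]
Here $\phi'(z)=z^{j+N}\phi(z)$ and $g_E=g$ if $E\le E_0$, while $\phi'(z)=z^{j-N}\phi(z)$ and $g_E=(H/E_0)^{2N}g$ if $E>E_0$. In both cases $g_E\in\cG$.

We apply Lemmas \ref{lem:prop} and \ref{lem:out} with
\[
\rho=q+\theta E(t-\tau)\gtrsim tE_0/\Lambda .
\]
Note that $\sqrt{E_0}\ge\ell(\tau)/\tau\ge\ell/t$. So for $r\ge\ell$ we have $r\sqrt{E_0}\ge\ell^2/t\ge1$, and hence $\jp{r\sqrt E}\lesssim\Lambda^{1/2}r\sqrt{E_0}$. We obtain
\[
\|1_rH^j\phi_Eu\|\lesssim E_0^j\,\Lambda^{1-N+\frac{3k}2}\Big[\Big(\frac{\kappa\tau}t\Big)^k+\Big(\frac r{t\sqrt{E_0}}\Big)^k\Big].
\]
The power of $\Lambda$ is negative, so we can sum over $E$. This gives
\[
\|1_rH^ju\|\lesssim E_0^j\Big(\frac{\kappa\tau}t\Big)^k+n_0^{-\mu j}\Big(\frac{n_0}{n(t,r)}\Big)^{k\mu/2}\qquad\text{for }r\ge\ell .
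\]
The first term contributes to $\cE_t(u)$ at most
\[
C(t^2E_0+\ell^2)\Big(\frac{\kappa\tau}t\Big)^k\lesssim t^2E_0\Big(\frac{\kappa\tau}t\Big)^3\le\kappa^3L^2=\frac{\lambda^3}L .
\]
For the second term we use $\|u\|\lesssim1$ and $n_0\le n(t,\ell)\sim\ell$. By \eqref{eq:sum}, with $n_0$ in place of $\lambda$, it contributes at most $Cn_0^2$. This proves Lemma \ref{lem:outer}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTVZ} Black, A.; Toprak, E.; Vergara, B.; Zou, J. Pointwise decay for radial solutions of the Schr\"odinger equation with a repulsive Coulomb potential. Preprint (2023).

\bibitem{CGV} Cuccagna, S.; Georgiev, V.; Visciglia, N. Decay and scattering of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential. {\em Comm. Pure Appl. Math.} {\bf 67} (2014), 957--981.

\bibitem{DG} Derezi\'nski, J.; G\'erard, C. Long-range scattering in the position representation. {\em J. Math. Phys.} {\bf 38} (1997), 3925--3942.

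\bibitem{GL} Georgiev, V.; Li, C. On the scattering problem for the nonlinear Schr\"odinger equation with a potential in 2D. arXiv:1812.11777.

\bibitem{GPR} Germain, P.; Pusateri, F.; Rousset, F. The nonlinear Schr\"odinger equation with a potential. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 1477--1530.

\bibitem{GO} Ginibre, J.; Ozawa, T. Long range scattering for nonlinear Schr\"odinger and Hartree equations in space dimension $n\ge2$. {\em Comm. Math. Phys.} {\bf 151} (1993), 619--645.

\bibitem{GOV} Ginibre, J.; Ozawa, T.; Velo, G. On the existence of the wave operators for a class of nonlinear Schr\"odinger equations. {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 60} (1994), 211--239.

\bibitem{HN} Hayashi, N.; Naumkin, P. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. {\em Amer. J. Math.} {\bf 120} (1998), 369--389.

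\bibitem{HSS} Hunziker, W.; Sigal, I.M.; Soffer, A. Minimal escape velocities. {\em Comm. Partial Differential Equations} {\bf 24} (1999), 2279--2295.

\bibitem{IT} Ifrim, M.; Tataru, D. Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension. {\em Nonlinearity} {\bf 28} (2015), 2661--2675.

\bibitem{JMP} Jensen, A.; Mourre, E.; Perry, P. Multiple commutator estimates and resolvent smoothness in quantum scattering theory. {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 41} (1984), 207--225.

\bibitem{KM1} Kawamoto, M.; Mizutani, H. Modified scattering for nonlinear Schr\"odinger equations with long-range potentials. arXiv:2308.13254.

\bibitem{KM2} Kawamoto, M.; Mizutani, H. Modified scattering for the cubic nonlinear Schr\"odinger equation with long-range potentials in one space dimension. arXiv:2412.16872.

\bibitem{LZ} Li, Z.; Zhao, L. Decay and scattering of solutions to nonlinear Schr\"odinger equations with regular potentials for nonlinearities of sharp growth. arXiv:1502.02212.

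\bibitem{LS} Lindblad, H.; Soffer, A. Scattering and small data completeness for the critical nonlinear Schr\"odinger equation. {\em Nonlinearity} {\bf 19} (2006), 345--353.

\bibitem{M} Mizutani, H. Strichartz estimates for Schr\"odinger equations with slowly decaying potentials. arXiv:1808.06987.

\bibitem{Mo} Mourre, E. Absence of singular continuous spectrum for certain self-adjoint operators. {\em Comm. Math. Phys.} {\bf 78} (1981), 391--408.

\bibitem{N} Nakamura, S. Low energy asymptotics for Schr\"odinger operators with slowly decreasing potentials. {\em Comm. Math. Phys.} {\bf 161} (1994), 63--76.

\bibitem{OPT} Oh, S.-J.; Pasqualotto, F.; Tang, N. Work on the Hartree equation with regular potentials, as described in \cite[Sect.~1.3]{X}.

\bibitem{O} Ozawa, T. Long range scattering for nonlinear Schr\"odinger equations in one space dimension. {\em Comm. Math. Phys.} {\bf 139} (1991), 479--493.

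\bibitem{RS} Reed, M.; Simon, B. {\em Methods of Modern Mathematical Physics IV}. Academic Press, New York (1978).

\bibitem{St} Stewart, G. Asymptotics for the cubic 1D NLS with a slowly decaying potential. arXiv:2408.03391.

\bibitem{X} Xie, M. Modified scattering for the 3D Hartree equation with singular external potentials. arXiv:2610.32939.

\bibitem{Y80} Yafaev, D. Wave operators for the Schr\"odinger equation. {\em Theoret. and Math. Phys.} {\bf 45} (1980), 992--998.

\bibitem{Y82} Yafaev, D. The low energy scattering for slowly decreasing potentials. {\em Comm. Math. Phys.} {\bf 85} (1982), 177--196.

\end{thebibliography}

\end{document}
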